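# The Super-Potts glass on the Bethe lattice: exact solution and absence of a glass transition at large M

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Super-Potts glass was proposed as a model in which the Random First Order Transition can be studied at finite connectivity, provided that its number $M$ of states is large. We solve it rigorously on the Bethe lattice. For every connectivity $\Delta\ge3$ and every $M$ above a threshold that depends only on $\Delta$, the replica symmetric solution is exact at all positive temperatures. There is no dynamical, Kauzmann or spin-glass transition. The system is instead a liquid of dimers with sparse defects. On $\mathbb Z^D$ we prove uniqueness of the Gibbs state down to temperatures at which the energy has almost reached its ground-state value. We also show that the dimers produce a two-step relaxation.

---

In the Random First Order Transition (RFOT) picture [1], a liquid splits into many metastable states at a temperature $T_d$. It freezes at a lower temperature $T_K$, where the overlap between replicas acquires a second value. Several fully connected spin models behave in this way, but the behaviour is easily lost at finite connectivity. Cammarota, Biroli, Tarzia and Tarjus [2] therefore proposed the Bethe lattice as a first test for any candidate model. They showed that antiferromagnetic Potts models fail this test when the number of states is large, because frustration disappears.

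Angelini and Biroli [3] designed the Super-Potts glass to remain frustrated for every $M$. Their replica computation for the fully connected model gives a one-step transition for $M=20$ and $50$, with an overlap jump that grows with $M$. Their simulations show two-step relaxation in three dimensions, and similar behaviour on the Bethe lattice of connectivity six. They left the solution on the Bethe lattice open. Later Migdal-Kadanoff calculations [4], which are approximate on hypercubic lattices, predicted an avoided transition in three dimensions and a true one above a dimension that decreases with $M$.

Here we solve the Bethe lattice problem for large $M$, and find that the one-step transition does not survive. The spins take values $\sigma_i\in\{1,\dots,M\}$, called colours. Each link carries two independent uniform colours $\sigma^*_{ij}$ and $\sigma^*_{ji}$, and
$$
H=E_1\sum_{(i,j)}\Big(1-\delta_{\sigma_i,\sigma^*_{ij}}\,\delta_{\sigma_j,\sigma^*_{ji}}\Big),\qquad E_1>0. \tag{1}
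$$
A link is *satisfied* when its energy is zero. We write $v=e^{\beta E_1}-1$ and $d=\Delta-1$. By the Bethe lattice we mean the uniform random $\Delta$-regular graph on $N\to\infty$ sites.

Call site $i$ a *defect* if two of the colours $\sigma^*_{ij}$, $j\in\partial i$, coincide. Defects occur independently, with probability $\rho\le\Delta^2/2M$. Any other site can satisfy at most one link, so away from defects the satisfied links are dimers.

Let the message $R_{i\to j}$ be the probability that $\sigma_i=\sigma^*_{ij}$ when the link $ij$ is removed. The cavity equation is
$$
R_{i\to j}=\frac{W(\sigma^*_{ij})}{\sum_{\tau=1}^M W(\tau)},\qquad W(\tau)=\prod_{k\in\partial i\setminus j:\ \sigma^*_{ik}=\tau}(1+vR_{k\to i}). \tag{2}
$$
Put $x=\sqrt v\,R$ and $z=M/\sqrt v$. If $i$ is not a defect, this becomes
$$
x_{i\to j}=\frac1{z+\sum_{k\in\partial i\setminus j}x_{k\to i}}. \tag{3}
$$
This is the recursion of the monomer-dimer model, which has no transition [5] and whose cavity solution is exact [6]. Its constant solution is $x_*=(\sqrt{z^2+4d}-z)/2d$. The corresponding fraction of sites covered by dimers is $\phi=\Delta x_*^2/(1+x_*^2)$.

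These known results do not settle the question. As $T\to0$ the linearization of (3) has an eigenvalue that tends to $-1$, so the dimer liquid is only marginally stable. At the same time the Boltzmann factor gained at a defect diverges. A perturbative treatment would give a threshold in $M$ that grows without bound on cooling.

To state the result, let $\mathcal P_n$ be the point-to-set correlation. This is the total variation distance between the law of a spin given the spins at distance at least $n$ and its unconditioned law, averaged over sites and over the Gibbs measure. On the Bethe lattice, $T_d$ is the temperature below which it stops decaying [7].

**Theorem 1.** *For every $\Delta\ge3$ there is $M_0(\Delta)$ such that the following holds for all $M\ge M_0$ and all $0<\beta<\infty$.*

*(a) Equation (2), with independent inputs, has an invariant law $\nu$ under which every message on the infinite tree is a function of the disorder.*

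*(b) On the Bethe lattice, every family of messages that solves (2) up to a vanishing mean error agrees with this solution up to a vanishing mean error.*

*(c) One has $\lim_n\limsup_N\overline{\mathcal P_n}=0$. The energy per site and the overlap $N^{-1}\sum_i\delta_{\sigma_i^a,\sigma_i^b}$ of two replicas converge in probability to*
$$
e=\frac{\Delta E_1}2\,\mathbb E\frac{1-R_1R_2}{1+vR_1R_2},\qquad q=\mathbb E\sum_\tau\mu(\tau)^2,\qquad \mu(\tau)\propto\prod_{k\le\Delta:\ \sigma^*_k=\tau}(1+vR_k). \tag{4}
$$
*Here the $R_k$ are independent with law $\nu$ and the $\sigma_k^*$ are independent uniform colours. Both $e$ and $q$ are continuous in $\beta$, and $N^{-1}\ln Z\to\ln M-\int_0^\beta e$.*

*(d) Uniformly in $\beta$,*
$$
e/E_1=\tfrac12(\Delta-\phi)+O(M^{-1/2}),\qquad q=\phi^2/\Delta+O(M^{-1/2}). \tag{5}
$$

Thus $P(q)$ is a single peak at every temperature. At connectivity six it never lies above $1/6+O(M^{-1/2})$.

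The proof, given in the Supplementary Material, compares an arbitrary solution of (2) with the one in (a). Concavity of the dimer entropy shows that the two are close on most links. A spectral gap then forces any remaining difference to be concentrated on a small set of sites. Small subgraphs are nearly forests, and we show that they cannot sustain such a difference. All three steps are uniform in temperature.

We now turn to finite dimensions.

**Theorem 2.** *For each $D$ there is $C_D$ with the following property. Put $\ell=\lceil C_D(1+v/M^2)\rceil$ and suppose $\ell^D\le M$. Then the Gibbs state on $\mathbb Z^D$ is almost surely unique. For $n\ge\ell$, the largest influence of the spins beyond distance $n$ on a given spin has disorder average at most $2e^{-n/\ell}$.*

For large $M$ this covers $\beta E_1\le(2+1/D)\ln M-O(1)$. It includes the whole crossover at $\beta E_1=2\ln M+O(1)$ in which the dimers form. At the end of this range the energy per site is within $O(E_1/\ln M)$ of its ground-state value.

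Slow relaxation is nevertheless present. Consider equilibrium heat-bath dynamics, with each spin updated at rate one. Let $\mathcal C(t)$ be the mean probability that $\sigma_i(t)=\sigma_i(0)$, and $\phi_N$ the mean fraction of sites with a satisfied link.

**Proposition 3.** *On any $\Delta$-regular graph and at any temperature, after averaging over the disorder,*
$$
\mathcal C(t)=\phi_N+(1-\phi_N)e^{-t}+O\big((1+t)/M\big). \tag{6}
$$

On the Bethe lattice $\mathcal C(t)$ therefore stays near $\phi$ for $1\ll t\ll M$, before it falls to $q\simeq\phi^2/\Delta$. This is a two-step relaxation on top of a nonzero overlap, like the one reported in [3]. Here it occurs in a system that provably has no glass transition.

In conclusion, increasing $M$ at fixed connectivity removes the glass transition of the Super-Potts model on the Bethe lattice, although the model stays frustrated. This is compatible with the fully connected solution of [3], in which the connectivity is sent to infinity first. Two questions remain open. Our threshold $M_0$ is not explicit, so we make no claim about the simulated values $M=20$ and $30$. On $\mathbb Z^D$ we do not exclude a transition at temperatures below the range of Theorem 2.

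## Supplementary Material

Constants $C$, $c$ and $O(\cdot)$ depend only on $\Delta$ unless stated otherwise. Terms $o(\cdot)$ refer to $N\to\infty$ and may depend on $\beta$ and $M$.

With probability tending to one, the Bethe lattice has the following properties.

* **(G1)** For fixed $n$, all but $o(N)$ balls of radius $n$ are trees. The frequencies of the coloured balls converge to their probabilities on the infinite tree.
* **(G2)** For some $\gamma(\Delta)>0$ and all real $h_i$, $\sum_{(i,j)}(h_i+h_j)^2\ge\gamma\sum_ih_i^2$. This follows from Friedman's bound $-2\sqrt d-o(1)$ on the lowest adjacency eigenvalue [8].
* **(G3)** For each $\varepsilon_0>0$ there is $s_0(\Delta,\varepsilon_0)>0$ such that any $n\le s_0N$ sites span at most $(1+\varepsilon_0)n$ links [9, Theorem 4.16].

By Skorokhod coupling, it is enough to treat a fixed sequence of samples with these properties.

Equation (2) maps $[0,1]^d$ into $I=[M^{-1}(1+v)^{-d},1]$, and we take all messages $R$ in $I$. Direct differentiation gives, at every site,
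$$
\big|\partial\ln x_{i\to j}/\partial\ln x_{k\to i}\big|\le1. \tag{S1}
$$
An *approximate solution* is a family of messages for which the logarithms of the two sides of (2) differ by $o(1)$ on average over links.

### The cavity map away from defects

Define
$$
w(r)=\frac{r-1}{1+r/d},\qquad U(r)=(1-r)_+^2+\sqrt d\,(1-1/r)_+^2 .
$$
Both are bounded Lipschitz functions of $\ln r$. Both $w^2$ and $U$ are comparable to $\min(\ln^2r,1)$. A message is *$\eta$-close* if $|w(x/x_*)|\le\eta$. We put $\lambda=x_*^2$, so that $d\lambda=1-zx_*<1$.

If $x$ and $x^0$ both satisfy (3), their ratios obey
$$
r=\Big[1+\sum_{k=1}^dA_k(r_k-1)\Big]^{-1},\qquad A_k=x^0_{i\to j}\,x^0_{k\to i},\qquad \sum_kA_k\le1 . \tag{S2}
$$

**Lemma 1.** *Suppose $A_k\le1.01/d$ for all $k$. Write $w=w(r)$ and $w_k=w(r_k)$, and let $\Psi_k$ be the value of $w$ when $r_l=1$ for all $l\ne k$. With $a=1.01/(d-0.01)$,*
$$
w=\sum_k\Psi_k+O\Big(\sum_{k\ne l}|w_kw_l|\Big),\qquad \Psi_k=-A_kw_k+O(w_k^2),\qquad|\Psi_k|\le a|w_k|. \tag{S3}
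$$
*Moreover, for each $k$,*
$$
w^2\le\frac3{4d}\,w_k^2+C\sum_{l\ne k}w_l^2,\qquad U(r)\le\frac34\sum_lU(r_l). \tag{S4}
$$

*Proof.* Explicitly,
$$
\Psi_k=-w_k\,\frac{A_k(1+r_k/d)}{1+1/d-A_k+A_kr_k}.
$$
The fraction is monotone in $r_k$. It equals $A_k$ at $r_k=1$ and is at most $a$ at $r_k=0$ and $\infty$. This gives the two statements about $\Psi_k$.

For the first relation in (S3) there are three cases. If all $|w_k|\le1/2$, then $w-\sum\Psi_k$ has bounded second derivatives and vanishes on the coordinate axes. If two of the $|w_k|$ exceed $1/2$, boundedness suffices. If only $|w_1|$ does, then $|w-\Psi_1|\le C\sum_{l\ne1}|w_l|$, because $w$ is a Lipschitz function of $1/r$.

It follows that $|w|\le a|w_k|+C\sum_{l\ne k}|w_l|$. Since $da^2<0.52$, the first bound in (S4) holds.

If $r>1$, then $1-1/r\le\sum A_k(1-r_k)_+$, and Cauchy-Schwarz gives $U(r)\le1.01^2d^{-1/2}\sum U(r_k)$. If $r<1$, then $1/r\le\max r_k$, so $U(r)\le d^{-1/2}\max U(r_k)$. Both constants are below $3/4$. ∎

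### The RS solution

**Lemma 2.** *There is $B=B(\Delta)$ such that, for $M$ large in terms of $\Delta$, equation (2) has an invariant law with $\mathbb E\,w(x/x_*)^2\le B\rho$. Under any such law, each message on the tree is a function of the colours behind it.*

The second property is called endogeny in [10].

*Proof.* Let $\mathcal T$ be the map on laws defined by (2). Let $m_1,m_2$ be the first two moments of $w(x/x_*)$. Apply (S3) with $A_k=\lambda$ and independent inputs. Defects change each moment by $O(\rho)$, so the moments after one step satisfy
$$
m_1'=-d\lambda\,m_1+O(m_2+\rho),\qquad m_2'\le\tfrac34m_2+C(m_1^2+m_2^2+\rho).
$$
For the averaged map $\nu\mapsto(\nu+\mathcal T\nu)/2$, the new moments are therefore bounded in absolute value by
$$
\tfrac12|m_1|+C(m_2+\rho)\qquad\text{and}\qquad\tfrac78m_2+C(m_1^2+m_2^2+\rho).
$$
For $B$ large and then $\rho$ small, this map preserves the set $\{m_2\le B\rho,\ |m_1|\le B^2\rho\}$. The set is convex and weakly compact, and contains the point mass at $x_*$. Schauder's theorem gives a fixed point, which is also fixed by $\mathcal T$.

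Now feed independent messages of law $\nu$ into the $d^n$ links at depth $n$, and follow the path from one of them to the root. Call a site on this path *clean* if it is not a defect and its $d-1$ side inputs are $\eta$-close. The sites are clean independently, each with probability at least $1-C\rho/\eta^2$.

In the variable $y=x/x_*$, a clean site acts as $y\mapsto1/(b+\lambda y)$, with $b=1-\lambda+O(\eta)$. If the preceding site is also clean, then $y\le1/(1-\lambda)+O(\eta)$, whatever entered that site. The logarithmic derivative then has modulus at most
$$
\frac{\lambda}{(1-\lambda)^2+\lambda}+O(\eta)\le\frac d{d^2-d+1}+O(\eta)\le g:=\sqrt{0.9/d}
$$
for small $\eta$, because $d^3/(d^2-d+1)^2\le8/9$. All other factors along the path are at most one, by (S1). A site that is not clean spoils at most two factors.

The Efron-Stein inequality thus bounds the mean variance of $\ln x_{\rm root}$, given the colours of the first $n$ generations, by
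$$
C_{\beta,M}\,d^ng^{2n}\big(1+Cg^{-4}\rho/\eta^2\big)^n .
$$
This tends to zero when $\rho$ is small. ∎

This proves Theorem 1(a). Call the resulting tree messages $x^0$. Messages leaving disjoint subtrees are independent.

Any function of the tree disorder can be approximated by functions of a finite ball. We transfer such functions to the graph in this way, letting the radius grow slowly with $N$. By (G1), their joint empirical law around a site converges to the law on the tree. In particular $x^0$ becomes an approximate solution on the graph.

### Every solution is nearly uniform

**Lemma 3.** *Let $\delta>0$, and let $M$ be large in terms of $\Delta$ and $\delta$. In any approximate solution, all but $\delta N+o(N)$ messages are $\delta$-close.*

*Proof.* Hold fixed the messages that leave defects. For given $\beta$ and $M$, (3) is a strict contraction in the supremum norm of $\ln x$, so it has an exact solution at the other sites. Iterating $n$ times, and letting $N$ and then $n$ grow, shows that this solution differs from the given one by $o(1)$ on average. We may therefore assume that (3) holds exactly.

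Let $z_0<1$ be a small number, fixed below in terms of $\Delta$ and $\delta$. Suppose first that $z\ge z_0$. Two steps of (3) put a message in $[1/(z+d/z),1/z]$, and each further step contracts by $d/(d+z_0^2)$. Hence a message is $\delta$-close unless there is a defect within a distance that depends only on $\Delta$, $z_0$ and $\delta$. The claim follows for small $\rho$.

Now let $z<z_0$. Define
$$
\pi_{ij}=\frac{x_{i\to j}x_{j\to i}}{1+x_{i\to j}x_{j\to i}},\qquad Z_i=z+\sum_{k\in\partial i}x_{k\to i},\qquad p_i=1-\sum_{j\in\partial i}\pi_{ij}.
$$
Call a link *inner* if neither end is a defect. Equation (3) gives $\pi_{ij}=x_{j\to i}/Z_i$ and $p_i=z/Z_i$ when $i$ is not a defect. On inner links it gives
$$
\pi_{ij}(1-\pi_{ij})Z_iZ_j=1 . \tag{S5}
$$
Let $f(t)=-t\ln t+(1-t)\ln(1-t)$, and define
$$
\Phi(\pi)=\sum_{i\text{ not a defect}}\big[\mathcal S_i+p_i\ln z\big],\qquad \mathcal S_i=-p_i\ln p_i+\tfrac12\sum_{j\in\partial i}f(\pi_{ij}).
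$$
The function $\sum_kf(t_k)$ is concave on the probability simplex [11, Theorem 20]. Now $2\mathcal S_i$ equals $f(p_i)+\sum_jf(\pi_{ij})$ plus the binary entropy of $p_i$, so $\Phi$ is concave, as in [12]. Equation (S5) says that its derivatives along inner links vanish. Hence $\pi$ maximizes $\Phi$ when the values on the other links are held fixed.

We construct a competitor $\pi'$ with the same values on those other links. Let it minimize $\sum(\pi'_{ij}-1/\Delta)^2$ subject to $\pi'_{ij}\ge0$ and to $0\le p_i'\le p_i$ at every site that is not a defect. These constraints are linear, and $\pi$ satisfies them. So there are multipliers $\psi_i$ with $\psi_ip_i'\ge0$ and
$$
\pi'_{ij}=(1/\Delta+\psi_i+\psi_j)_+\quad\text{on inner links}.
$$
Let $h_i$ be $\psi_i$ clipped to $[-1,1]$, with $h_i=0$ at defects. Let $N_{\rm def}$ be the number of defects. On an inner link, $h_i+h_j$ has the sign of $\psi_i+\psi_j$ or is zero, and its modulus is at most $\min(|\psi_i+\psi_j|,2)$. Therefore
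$$
\frac1{2\Delta}\sum_{\rm inner}(h_i+h_j)^2\le\sum_{\rm inner}(\pi'_{ij}-1/\Delta)(h_i+h_j)\le-\sum_ih_ip_i'+\Delta N_{\rm def}\le\Delta N_{\rm def}.
$$
By (G2), $\sum h_i^2\le CN_{\rm def}$. Since $|\pi'_{ij}-1/\Delta|\le|h_i|+|h_j|$ on inner links, we get $\sum(\pi'_{ij}-1/\Delta)^2\le CN_{\rm def}$.

We have $\Phi(\pi)\ge\Phi(\pi')$. Because $p_i'\le p_i$, this remains true when $\ln z$ is replaced by $\ln z_0$. Let $\mathcal S_u$ be the value of $\mathcal S$ at the uniform point $\pi_{ij}=1/\Delta$. By continuity, the site average of $\mathcal S_i+p_i\ln z_0$ is at least $\mathcal S_u$ minus a quantity that vanishes with $\rho$ at fixed $z_0$.

On the face $p=0$ the uniform point is the only maximum of $\mathcal S$, by concavity and because $f''(1/\Delta)<0$ for $\Delta\ge3$. By compactness, $\max(\mathcal S+p\ln z_0)$ tends to $\mathcal S_u$ as $z_0\to0$. Outside any fixed neighbourhood of the uniform point, the maximum stays below $\mathcal S_u$ by a fixed amount. Choosing $z_0$ and then $\rho$ small thus makes $\pi_{ij}$ as close to $1/\Delta$ as we wish, on as large a fraction of links as we wish.

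Finally put $\xi_i=\ln(\sqrt d\,Z_i/\Delta)$. By (S5), $\xi_i+\xi_j$ is small on most links. Applying (G2) to the clipped $\xi_i$ shows that most $\xi_i$ are small. So most messages $x_{j\to i}=\pi_{ij}Z_i$ are near $1/\sqrt d$, which is the limit of $x_*$ as $z\to0$. ∎

### Perturbations cannot localize

Fix a small $\eta=\eta(\Delta)$. Call a site *regular* if it is not a defect and its $\Delta$ incoming messages $x^0$ are $\eta$-close. At such a site $A_k=\lambda(1+O(\eta))\le1.01/d$.

Given an approximate solution $x$, let $w_{i\to j}$ and $U_{i\to j}$ be the values of $w$ and $U$ at $x_{i\to j}/x^0_{i\to j}$. Let $\|w\|^2$ be the sum of $w^2$ over directed links.

**Lemma 4.** *For each $\varepsilon>0$ there is $s>0$, depending only on $\Delta$ and $\varepsilon$, with the following property. If $M$ is large in terms of $\Delta$ and $\varepsilon$, then every set $V_0$ of at most $sN$ sites satisfies*
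$$
\sum_{i\in V_0}\sum_{k\in\partial i}w_{k\to i}^2\le\varepsilon\|w\|^2+o(N).
$$

*Proof.* We first build weights that absorb the amplification at irregular sites. Put $\theta=0.97$ and let $K$ be large. On the tree, give each regular site the factor $\theta$ and each other site the factor $K$. Let $\omega_{i\to j}\ge1$ be the supremum of the product of these factors over paths that start at $j$ and avoid $i$, the empty path included.

Consider a path of $n$ sites. Call one of its sites a *seed* if it is a defect, or if it receives from off the path a message $x^0$ that is not $\eta'$-close. Seeds occur independently, with probability at most $p=C\rho/\eta'^2$.

At a site that is not a seed, Lemma 1 with reference $x_*$ gives $|w_{\rm out}|\le a|w_{\rm in}|+C\eta'$ for the messages along the path, in either direction. Here $a<0.51$. So we can choose $\eta'$ and $n_0$, depending only on $\Delta$, such that a site with no seed within distance $n_0$ on the path is regular.

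The product along the path is then at most $\theta^nL^{\#\rm seeds}$, where $L=(K/\theta)^{2n_0+1}$. It exceeds one only if there is a seed. Fix $k\ge2$ with $d\theta^k\le1/4$. If $pL^k\le1$, summing over paths gives
$$
\mathbb E[\omega^k;\ \omega>1]\le\sum_{n\ge1}d^n\theta^{kn}\,npL^k(1+pL^k)^{n-1}\le CpL^k . \tag{S6}
$$

Transfer $\omega$ and the set of regular sites to the graph. They take countably many values, so the approximations can be chosen exact with probability tending to one, with $\omega$ bounded in mean square. Define
$$
\Omega_{i\to j}=\omega_{i\to j}\max\big(1,K\theta^{{\rm dist}(j,V_0)}\big).
$$
Then $\Omega\ge K$ on links that enter $V_0$. Apart from $o(N)$ sites, for $k\ne j$,
$$
\frac{\Omega_{i\to j}}{\Omega_{k\to i}}\le\begin{cases}\theta^{-2}&\text{if } i\text{ is regular},\\(\theta K)^{-1}&\text{otherwise}.\end{cases} \tag{S7}
$$

Put $u=\Omega U$ and $u'=\Omega w^2$. For any site $i$ and any neighbour $j$, which we call its parent,
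$$
u_{i\to j}\le0.8\sum_{k\ne j}u_{k\to i},\qquad\sum_{k\ne j}u'_{i\to k}\le0.8\,u'_{j\to i}+C_1\sum_{k\ne j}u_{k\to i}.
$$
At regular sites this follows from (S4) and (S7). At other sites it follows from (S1) and (S7), once $K$ is large. The constant $C_1$ does not depend on $K$. With $\alpha=10C_1$, the two bounds combine into
$$
\alpha u_{i\to j}+\sum_{k\ne j}u'_{i\to k}\le0.9\Big[u'_{j\to i}+\alpha\sum_{k\ne j}u_{k\to i}\Big]. \tag{S8}
$$
After enlarging $C_1$, this also holds with no parent: the terms with $j$ are dropped and $k$ runs over all neighbours. On the graph these inequalities have errors, because the solutions are approximate. By Cauchy-Schwarz and the mean-square bound on $\Omega$, the errors sum to $o(N)$ for any choice of parents.

Let $V\supset V_0$ be the set of sites entered by a link with $\Omega>1$. Given $K$ and $\varepsilon_0$, (S6) shows that $|V|\le s_0N$ when $s$ and $\rho$ are small. Give each link inside $V$ the weight $G_{ij}=u_{i\to j}+u_{j\to i}$.

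The sets of links with at most one cycle in each component are the independent sets of the bicircular matroid [13]. By (G3), any set of $n$ links inside $V$ has rank at least $n/(1+\varepsilon_0)$. The greedy algorithm selects a basis $\mathcal F$ that attains this rank in every level set $\{G>t\}$. Integrating over $t$, the unselected links inside $V$ have total weight at most $\varepsilon_0G(\mathcal F)$.

Since each component of $\mathcal F$ has at most one cycle, we can choose parents so that each link of $\mathcal F$ is the parent link of exactly one of its ends. The remaining sites have no parent.

Now sum (S8) over $V$. A link of $\mathcal F$ with child $i$ and parent $j$ contributes $\alpha u_{i\to j}+u'_{j\to i}$ on the left and $0.9$ times this on the right. A link that enters $V$ from outside has $\Omega\le\theta^{-2}$, by (S7). We obtain
$$
c\,G(\mathcal F)\le\alpha\varepsilon_0G(\mathcal F)+C\|w\|^2+o(N),
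$$
with $c$ and $C$ independent of $K$. Take $\varepsilon_0=c/2\alpha$. Then the sum of $\Omega w^2$ over all links that end in $V$ is at most $C\|w\|^2+o(N)$. Since $\Omega\ge K$ on links that end in $V_0$, it suffices to take $K\ge C/\varepsilon$. ∎

### RS stability

We now prove Theorem 1(b). Define
$$
b_{i\to j}=w_{i\to j}+\lambda\sum_{k\in\partial i\setminus j}w_{k\to i},\qquad y_i=\sum_{k\in\partial i}w_{k\to i}.
$$
We first show that $\|w\|\le C\|b\|$, by the algebra behind the Ihara-Bass formula. One has
$$
b_{i\to j}+\lambda b_{j\to i}=(1-\lambda^2)w_{i\to j}+\lambda y_i+\lambda^2y_j . \tag{S9}
$$
Summed over $i\in\partial j$, the right side becomes $[(1+d\lambda^2+\lambda\mathsf A)y]_j$, where $\mathsf A$ is the adjacency matrix. By (G2), the smallest eigenvalue of this operator is at least
$$
(1-\lambda)(1-d\lambda)+\gamma\lambda\ge\min(1/2,\gamma/d).
$$
So $\|y\|\le C\|b\|$, and (S9) gives $\|w\|\le C\|b\|$. The constant stays finite as $T\to0$.

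Let $V_0$ consist of the sites that are not regular or that receive a message with $|w|>\eta$. By Lemmas 2 and 3, $|V_0|\le sN$ when $M$ is large. Up to errors that vanish in the mean, (S3) gives $|b_{i\to j}|\le C\eta\sum_k|w_{k\to i}|$ for $i\notin V_0$. For $i\in V_0$, (S1) gives the same bound without the factor $\eta$. Lemma 4 now yields
$$
\|w\|\le C\|b\|\le C'(\eta+\sqrt\varepsilon)\|w\|+o(\sqrt N).
$$
Choose $\eta$ and $\varepsilon$ so that $C'(\eta+\sqrt\varepsilon)<1$. Then $\|w\|^2=o(N)$, which is (b). The constants were chosen in the order $\eta,\varepsilon,K,s,M_0$, and none depends on $\beta$.

### The Gibbs measure

Let $\mathcal B_n(j)$ denote the spins at distance at least $n\ge2$ from $j$. When the ball around $j$ is a tree, put
$$
R^{(n)}_{i\to j}=\Pr\big(\sigma_i=\sigma^*_{ij}\ \big|\ \sigma_j\ne\sigma^*_{ji},\ \mathcal B_n(j)\big).
$$
The condition on $\sigma_j$ switches off the link $ij$. So this is the cavity message computed from the boundary spins, and (2) maps $R^{(n)}$ to $R^{(n+1)}$ exactly.

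It is also a ratio of two bounded reverse martingales in $n$, whose denominator is bounded below at fixed $\beta$ and $M$. The mean square increments of each martingale sum to at most one. Let $n_N\to\infty$ slowly. For some $n\in[n_N,2n_N]$, the families $R^{(n)}$ and $R^{(n+1)}$ then differ by $o(1)$ in mean square over links and Gibbs samples. Thus $R^{(n)}$ is an approximate solution with probability tending to one, and by (b) it agrees with $x^0/\sqrt v$.

Given $\mathcal B_n(j)$, the law of $\sigma_j$ and the probability that each link at $j$ is satisfied are continuous functions of the $R^{(n)}_{i\to j}$. They therefore agree on average with their values at $x^0$, which do not depend on the boundary spins. The sequence $n_N$ can grow as slowly as we like, and $\mathcal P_n$ is nonincreasing in $n$. Hence $\lim_n\limsup_N\mathcal P_n=0$, and the mean energy and overlap converge to (4).

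The same statements show that distant spins, and distant links, are asymptotically independent on average. So the thermal variances of the energy per site and of the overlap vanish.

Any two laws as in Lemma 2 give approximate solutions on the graph, so by (b) they coincide. If $\beta'\to\beta$, every limit point of $\nu_{\beta'}$ is such a law at $\beta$. Thus $\nu$, $e$ and $q$ are continuous in $\beta$. Integrating the energy gives the free energy and completes (c).

For (d), use the notation of Lemma 3. An inner link is satisfied with probability $\pi_{ij}(1+1/v)=\pi_{ij}+O(M^{-2})$. At a site that is not a defect, $\sum_\tau\mu(\tau)^2=\sum_j\pi_{ij}^2+O(1/M)$. Lemma 2 gives $\mathbb E|\pi_{ij}-\phi/\Delta|=O(M^{-1/2})$, and (5) follows. ∎

### Finite dimensions

We prove Theorem 2 by extending van den Berg's disagreement argument for dimers [14]. Expand each link factor $1+v\,\mathbf 1_{\rm satisfied}$ and sum over the spins. A set $F$ of links gets the weight $v^{|F|}M^{n_0(F)}$, where $n_0(F)$ is the number of untouched sites. The links of $F$ at a site must prescribe the same colour, and must agree with the boundary spins. Given $F$, touched spins are fixed and the others are independent and uniform.

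Take independent samples $F,F'$ with two boundary conditions beyond distance $n$. If the cluster of the origin in $F\triangle F'$ does not reach the boundary, exchanging it between the samples preserves the product of the weights. So the influence on the origin is at most the probability that $F\triangle F'$ contains a self-avoiding path of $n$ steps from it.

Mark the origin and all sites within distance one of a defect. Fix a word of $m$ lattice directions and explore a path, revealing both samples at each site as we leave it. At a marked site, follow the next letter of the word. Stop if the word is exhausted, or if the step is not along a link of $F\triangle F'$ to a new site.

At an unmarked site each sample has at most one link. If we arrived through $F$, the path can only continue through the link of $F'$, and vice versa. Deleting such a link to a new site multiplies the weight by $M^2/v$ and changes nothing already revealed. Hence the path stops there with conditional probability at least $p=(1+2Dv/M^2)^{-1}$. If every self-avoiding path of $n$ steps has at most $m$ marked sites, summing over words bounds the influence by
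$$
(2D)^m\,e^{-p(n-m)}. \tag{S10}
$$

To bound $m$, tile space by cubes of side $\ell$ and record the cube occupied every $\ell$ steps. There are at most $3^{Dn/\ell}$ records. For each record, the path and its neighbours lie in at most $3^D(n/\ell+1)$ specified cubes. Since $\ell^D\le M$, each cube contains $O(1)$ defects on average. Chernoff's bound gives $m\le Cn/\ell$ for all paths, except with probability $e^{-n/\ell}$.

If $C_D$ is large enough, (S10) is then at most $e^{-n/\ell}$. The same argument applies to any finite set of sites, which proves uniqueness. ∎

For the statement about the energy, take a torus of even side and $v\asymp M^{2+1/D}$. A perfect matching has weight $v^{N/2}$. The entropy of $F$ is at most $DN\ln2$, and $2|F|\le N-n_0+2DN_{\rm def}$. Therefore
$$
\langle n_0\rangle\ln(\sqrt v/M)\le DN\ln2+DN_{\rm def}\ln v,
$$
so $\langle n_0\rangle=O(N/\ln M)$. At least $(N-n_0)/2$ links are satisfied, while no configuration satisfies more than $N/2+DN_{\rm def}$.

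### Dynamics

Consider a site $i$ with no defect within distance one. All but a mean fraction $O(1/M)$ of the sites are of this kind.

An update at $i$ can satisfy a previously unsatisfied link $ij$ only if $\sigma_j=\sigma^*_{ji}$ and $\sigma_i\ne\sigma^*_{ij}$. Given $\sigma_i\ne\sigma^*_{ij}$, the colour $\sigma^*_{ji}$ satisfies no link at $j$, so its equilibrium probability is at most $1/M$. The same holds with $i$ and $j$ exchanged. Thus the link forms at mean rate at most $2/M$, and by stationarity it breaks at the same rate.

With probability $1-O(t/M)$, no link at $i$ changes status before time $t$. On this event a spin with a satisfied link keeps its colour. A spin without one escapes all updates with probability $e^{-t}$. Each update gives it its initial colour without forming a link with probability at most $1/M$. Adding these contributions gives (6). ∎
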